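\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, stmaryrd}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\LG}{{}^LG}
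\newcommand{\Ghat}{\widehat G}
\newcommand{\That}{\widehat T}
\newcommand{\ghat}{\widehat{\mathfrak g}}
\newcommand{\that}{\widehat{\mathfrak t}}
\newcommand{\rr}{\mathfrak r}
\newcommand{\zz}{\mathfrak z}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\Thetabar}{\overline\Theta}
\newcommand{\ana}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Sen}{\mathsf S}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ed}{\mathcal E^{\dagger}}

\title{A Torelli theorem for infinitesimal characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the infinitesimal character of a versal family of Lafforgue's pseudocharacters of the Galois group of a $p$-adic field determines the family to first order, up to unramified twist. Here the group and the residual pseudocharacter are split, and the group has no factor of type $A_1$. Without these assumptions we prove the statement up to a small explicit number of parameters. We give applications to the rigidity of versal families and to families of Banach space representations.
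\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be an extension of $\Qp$ of finite degree $d$, with absolute Galois group $\Gamma_F$, and let $G$ be a connected reductive group over $F$ of semisimple rank $r$ over $\overline F$. The $p$-adic Langlands programme predicts that an $L$-parameter $\rho:\Gamma_F\to\LG(\Qpbar)$ gives rise to a packet of Banach space representations of $G(F)$. For general $G$, one of the few invariants of this packet for which there is a formula is its infinitesimal character $\zeta_\rho$. It is defined by Dospinescu, Pa\v{s}k\={u}nas and Schraen \cite{DPS} by evaluating invariant polynomials on the Sen operator of $\rho$. Pa\v{s}k\={u}nas and Quast \cite{PQ} prove that it is an analytic function of the pseudocharacter of $\rho$. So if $A$ is a quotient of the universal deformation ring $R^{\ps}_{\Thetabar}$ of a residual pseudocharacter $\Thetabar$, then there is a homomorphism
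$$\zeta: Z(\Res_{F/\Qp}\mathfrak g)\longrightarrow A^{\ana}:=\OO((\Spf A)^{\rig}).$$

We ask how much of the Galois side is remembered by $\zeta$. At a single point the answer is: very little. If $G=\GL_n$ then $\zeta_\rho$ consists of $dn$ numbers, while $\rho$ moves in a space of dimension $dn^2+1$. We show that in a versal family the answer is: almost everything. The reason is that families of pseudocharacters are given by bounded functions, whereas $\zeta$ is unbounded, and its fibres are transcendental from the point of view of $A$.

To make this precise, let $\Der(A)$ be the module of derivations of $A$ over the coefficient ring $\OO$. These are the bounded vector fields on $(\Spf A)^{\rig}$, and they act on $A^{\ana}$. Let $\Der_\zeta(A)$ be the submodule of those which kill the image of $\zeta$. It contains the \emph{unramified twists}, by which we mean the derivations obtained by twisting with unramified first order characters valued in the centre of $\LG$. We call $A$ a \emph{component} of a ring if it is an $\OO$-flat quotient of that ring by a minimal prime. Let $\That$ be a split maximal torus of the dual group $\Ghat$.

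\begin{thm}[Theorem \ref{main}]\label{intro_main}
Assume that $G$ is split and has no simple factor of type $A_1$. Let $A$ be a component of $R^{\ps}_{\Thetabar}$ which contains the pseudocharacter of a representation $\rho_0:\Gamma_F\to\That(\OO)$ with finite image. Then $\Der_\zeta(A)\otimes_A\Frac A$ is spanned by the unramified twists. In particular, if $G$ is semisimple then no non-zero derivation of $A$ kills $\zeta$.
\end{thm}

There is no restriction on $p$ or on $F$. The theorem applies, for example, to every component if $G=\GL_n$ with $n\ge3$ and $\Thetabar$ is a sum of characters. Put
$$s(A):=\rank_A\bigl(\Der(A)/\Der_\zeta(A)\bigr).$$
This is the number of parameters of the family that $\zeta$ detects. Since $A[1/p]$ has dimension $d\dim G+\dim Z(\LG)$, Theorem \ref{intro_main} says that $s(A)$ takes its largest possible value $d\dim G$. Our second result allows any $G$, and any maximal torus of parameters.

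\begin{thm}[Theorem \ref{bound}]\label{intro_bound}
Let $G$ be arbitrary. Let $A$ be a component of $R^{\ps}_{\Thetabar}$ which contains the pseudocharacter of an admissible representation $\rho_0:\Gamma_F\to\LG(\OO)$ whose image is finite and normalises $\That$. Then $s(A)\ge d(\dim G-r)$.
\end{thm}

By Proposition \ref{existence} this covers all $\Thetabar$ and all components if $G$ is split and $p$ does not divide the order of $\pi_1(\Ghat')$, where $\Ghat'$ is the derived group of $\Ghat$. So for $\GL_n$ the $dn$ coefficients of the Sen polynomial always detect at least $d(n^2-n+1)$ parameters.

We expect that $s(A)=d\dim G$ always holds, but we do not prove it; our argument leaves this open even for $\GL_2(\Qp)$. We also stress that the theorems are about families and say nothing about an individual $\rho$.

\subsection{Strategy of the proof}
Twisting $\rho_0$ by cocycles valued in $\That$ gives a formal torus $W$ inside the deformation space. The torsion points $x$ of $W$ are Zariski dense, and at each of them the representation has finite image, so that the Sen operator vanishes. The leading term of $\zeta$ at $x$ is therefore $P(h+e(\xi))$. Here $P$ runs over the invariant polynomials on $\ghat$, the variable $h\in\that$ is a coordinate along $W$, $\xi$ is a normal coordinate, and $e$ is the dual exponential map.

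Let $\partial$ be a derivation killing $\zeta$. Its leading term along $W$ is a polynomial vector field in $\xi$ with bounded coefficients, and these cannot vanish at all torsion points. So at a general $x$ the leading term of $\partial$ does not involve $h$, and hence kills $P(h+e(\xi))$ for \emph{every} $h$. For $\GL_n$ this says that it kills all the principal minors of $e(\xi)$, and these determine a general matrix up to diagonal conjugation and a finite ambiguity. This gives Theorem \ref{intro_bound}.

Two kinds of vector field survive this argument. One can move in the unramified directions of $W$, and one can rescale the $d$ Hodge--Tate components of a root space separately. Both give a function $a_\alpha(x)$ which is additive in the root $\alpha$. To prove Theorem \ref{intro_main} we study the equation $a_{\alpha+\beta}=a_\alpha+a_\beta$ on slices of $W$ on which $\beta$ is constant. An unramified direction makes the conductor of a character appear in this equation, and the conductor is transcendental over the bounded functions. A rescaling makes the Hodge--Tate components of Iwasawa cohomology rational, which contradicts a theorem of Coates and Greenberg.

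\subsection{Applications}
The first application says that a versal family is pinned down by its reduction modulo $2p$ and its infinitesimal character.

\begin{cor}[Corollary \ref{rigidity}]\label{intro_rigidity}
Let $n\geq 3$, let $\rhobar:\Gamma_F\to\GL_n(k)$ be a direct sum of characters and let $R$ be a component of its framed deformation ring. Let $\rho$ be the universal representation over $B=R\br{t_1,\dots,t_m}$. If $\rho':\Gamma_F\to\GL_n(B)$ is congruent to $\rho$ modulo $2p$ and has the same Sen polynomial, then $\rho$ and $\rho'$ have the same $\mathrm{PGL}_n$-pseudocharacter and $\det\rho'/\det\rho$ is unramified.
\end{cor}

The second, Corollary \ref{banach}, concerns any family of Banach space representations over a versal ring which has the infinitesimal character predicted by \cite{DPS} and enough non-zero fibres. We show that the Kodaira--Spencer map of such a family has rank at least $s(A)$, even after restriction to an arbitrarily small open subgroup of $G(F)$. In the setting of Theorem \ref{intro_main}, a correspondence with the predicted infinitesimal characters is therefore forced to see every direction of Galois deformation other than unramified twisting.

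\subsection{Earlier work}
It is observed in the introduction of \cite{DPS} that $\zeta$ is unbounded in general. The known methods for recovering a Galois representation from a Banach space representation, such as the functors of Colmez \cite{Col} and Scholze \cite{Sch}, use the action of the whole of $G(F)$ and are tied to particular groups.

A derivation of a deformation ring gives a class in $H^1(\Gamma_F,\ad\rho)$, and it kills $\zeta$ if this class splits over $\mathbb C_p$ at every point. So Theorem \ref{intro_main} contains a statement about universal norms. For Iwasawa deformations such statements are due to Coates--Greenberg \cite{CG} and Berger \cite{Ber05}, among others; see \cite{SS} for conditions at a subset of the embeddings. The closest result known to us over a universal deformation ring is \cite[Theorem 5.5]{BKNO}, which concerns a symplectic self-dual representation of rank two. We credit the sources of individual lemmas where they occur.

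\subsection{Overview by section}
Section \ref{sec_minors} is pure Lie theory. In Section \ref{sec_sen} we compute the Sen operator to first order. In Section \ref{sec_toral} we prove Theorem \ref{intro_bound}. Section \ref{sec_iw} collects the facts on Iwasawa cohomology which are used in Section \ref{sec_main} to prove Theorem \ref{intro_main}. The applications are in Section \ref{sec_appl}.

\subsection{Notation}
We let $C$ be the completion of $\overline F=\Qpbar$. The coefficient field $L\subset\Qpbar$ is finite over $\Qp$, with ring of integers $\OO$ and residue field $k$. It contains all the conjugates of a splitting field of $G$, and we enlarge it freely. As in \cite{PQ}, $\LG$ is the finite form of the $L$-group. We write $\ghat=\that\oplus\rr$ for the Lie algebra of $\Ghat$, where $\rr=\bigoplus_{\alpha\in\Phi}\ghat_\alpha$ is the sum of the root spaces, and $\zz$ for its centre. A \emph{torsion point} of the Iwasawa algebra of a free $\Zp$-module of finite rank is a $\Qpbar$-point given by a character of finite order. Torsion points are Zariski dense. Representations and cocycles are continuous, and $\eps^2=0$.

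\section{Principal minors}\label{sec_minors}

In this section all Lie algebras are over $C$. For $\xi\in\rr$ let
$$N(\xi):=\{z\in\ghat:\ dP_{h+\xi}(z)=0\text{ for all }h\in\that\text{ and all }P\in S(\ghat^*)^{\Ghat}\}.$$
This space contains $[\that,\xi]$. For $\GL_n$ the next result is a generic, infinitesimal form of Loewy's theorem \cite{Loewy} on matrices with equal principal minors.

\begin{prop}\label{minors}
There is a dense open subset $U\subset\rr$ such that for all $\xi\in U$ the space $N(\xi)$ equals $[\that,\xi]$ and has dimension $r$.
\end{prop}

\begin{proof}
The space $N(\xi)$ is cut out by linear forms depending polynomially on $\xi$, so its dimension is upper semicontinuous. If all the components $\xi_\alpha$ are non-zero then $[\that,\xi]$ has dimension $r$. It is therefore enough to find one such $\xi$ with $N(\xi)\subset[\that,\xi]$.

Fix a non-degenerate invariant form on $\ghat$ and let $t_\alpha\in\that$ be dual to $\alpha$. For regular $h$ we can conjugate $h+\xi$, formally in $\xi$, to an element $\lambda=h+\lambda_2+\lambda_3+\cdots$ of $\that$, where $\lambda_j$ is homogeneous of degree $j$ in $\xi$. If $u=\sum_\alpha\xi_\alpha/\alpha(h)$ then
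$$e^{\ad u}(h+\xi)=h+\tfrac12[u,\xi]+\tfrac13[u,[u,\xi]]+O(\xi^4),$$
and the later conjugations change the $\that$-component only in degree at least $4$. Writing $\alpha$ for $\alpha(h)$ we find
\begin{equation}\label{lambda}
\lambda_2=\sum_{\alpha>0}\langle\xi_\alpha,\xi_{-\alpha}\rangle\frac{t_\alpha}{\alpha},\qquad
\lambda_3=\sum_{\{\alpha,\beta,\gamma\}}c(\alpha,\beta,\gamma)\,\frac{\alpha t_\beta-\beta t_\alpha}{\alpha\beta\gamma}.
\end{equation}
The second sum is over the unordered triples of roots with sum zero, and $c(\alpha,\beta,\gamma)=\langle\xi_\alpha,[\xi_\beta,\xi_\gamma]\rangle$. Indeed, $c$ is alternating, and the six orderings of a triple contribute $\frac{c}{3\alpha\beta\gamma}$ times
$$(\gamma-\beta)t_\alpha+(\alpha-\gamma)t_\beta+(\beta-\alpha)t_\gamma=3(\alpha t_\beta-\beta t_\alpha).$$

Let $z\in N(\xi)$. By homogeneity $dP_{h+s\xi}(z)=0$ for all $s$. The map $\that\to\ghat/\!\!/\Ghat$ is \'etale at regular elements, so the derivative of $\lambda$ at $h+s\xi$ in the direction $z$ vanishes as a power series in $s$. Its constant term is the $\that$-component of $z$. Hence $z=\sum a_\alpha\xi_\alpha$ for some scalars $a_\alpha$, and the derivatives of $\lambda_2$ and $\lambda_3$ in the direction $z$ vanish for all regular $h$.

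Reciprocals of pairwise non-proportional linear forms are linearly independent. So $\lambda_2$ gives $a_{-\alpha}=-a_\alpha$. For a triple $\delta=(\alpha,\beta,\gamma)$ with sum zero put
$$\ell_\delta=a_\alpha+a_\beta+a_\gamma,\qquad C_\delta=c(\alpha,\beta,\gamma)+c(-\alpha,-\beta,-\gamma).$$
Fix a root $\gamma$. The residue of the derivative of $\lambda_3$ along $\gamma=0$ gives
\begin{equation}\label{residue}
\sum_{\{\alpha,\beta\}:\ \alpha+\beta+\gamma=0}\frac{\ell_\delta C_\delta}{\alpha}=0\quad\text{on }\ker\gamma .
\end{equation}
Two roots are proportional on $\ker\gamma$ exactly when they span the same plane with $\gamma$. So \eqref{residue} holds for the triples in each plane separately.

The roots in the plane of a triple form a system of type $A_2$, $B_2$ or $G_2$. In the first two cases a longest root of $\delta$ lies in no other triple of that plane, so $\ell_\delta C_\delta=0$. The third case occurs only for a simple factor of type $G_2$. Up to sign it has one triple $\delta_0$ of long roots, three triples $\delta_1,\delta_2,\delta_3$ with one long root, and one triple $\delta_4$ of short roots.

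Choose $\xi$ with all $\xi_\alpha\ne0$, with $C_{\delta_0}=0$ in each factor of type $G_2$, and with all other $C_\delta$ non-zero. This is possible because $C_{\delta_0}$ involves only the long roots, while $C_{\delta_1},\dots,C_{\delta_4}$ are sums of two distinct monomials in the short ones. In a factor of type $G_2$, \eqref{residue} for long $\gamma$ gives $\ell_{\delta_1}=\ell_{\delta_2}=\ell_{\delta_3}=0$, and then \eqref{residue} for short $\gamma$ gives $\ell_{\delta_4}=0$. These four relations already show that $a$ is linear on the roots of that factor. In the other factors all $\ell_\delta$ vanish. So there is $a\in\that$ with $a_\alpha=\alpha(a)$ for all $\alpha$, and $z=[a,\xi]$.
\end{proof}

\section{The Sen operator to first order}\label{sec_sen}

Let $\kappa\subset\Qpbar$ be finite over $L$ and let $V$ be a finite dimensional $\kappa$-representation of $\Gamma_F$ on which inertia acts through a finite quotient. Then $D(V):=(C\otimes_{\Qp}V)^{\Gamma_F}$ spans $C\otimes_{\Qp}V$. By Tate's computation of $H^1(\Gamma_F,C)$ in \cite{Tate}, every cocycle $v\in Z^1(\Gamma_F,V)$ is cohomologous in $C\otimes_{\Qp} V$ to $e(v)\log\chi_{\cyc}$ for a unique $e(v)\in D(V)$. The map $e$ is the dual exponential \cite[II.1]{Kato}.

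For each embedding $\sigma:F\to L$ choose an extension $\tau_\sigma\in\Gal(\Qpbar/\Qp)$, with $\tau_{\mathrm{id}}=1$. The subscript $\sigma$ will denote the image under
$$C\otimes_{\Qp}V\to C\otimes_\kappa V,\qquad a\otimes v\mapsto\tau_\sigma(a)\otimes v.$$
These maps induce an isomorphism $C\otimes_\kappa D(V)\cong\prod_\sigma C\otimes_\kappa V$.

\begin{lem}\label{onto}
If $V$ has finite image then $H^2(\Gamma_F,V)=0$, the space $Z^1(\Gamma_F,V)$ has dimension $(d+1)\dim V$, and $e$ is surjective. The kernel of $e$ on $H^1(\Gamma_F,V)$ consists of the unramified classes.
\end{lem}

\begin{proof}
The first two assertions follow from local duality and the Euler characteristic formula. We have $e(v)=0$ if and only if the extension defined by $v$ is trivial over $C$. By Sen's theorem \cite{Sen} this means that inertia acts on the extension through a finite quotient, that is, that the class of $v$ is unramified. The cocycles with this property form a space of dimension $\dim V$, and $\dim_\kappa D(V)=d\dim V$.
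\end{proof}

Let $B$ be a finite local $\kappa$-algebra. An admissible representation $\rho:\Gamma_F\to\LG(B)$ has a Sen operator $\Sen\in C\otimes_{\Qp}B\otimes\ghat$, which is compatible with change of $B$ \cite[Section 4]{DPS}. The homomorphism $\zeta_\rho$ is obtained from the maps $P\mapsto P(\Sen_\sigma)$ on $S(\ghat^*)^{\Ghat}$ by composing with fixed isomorphisms. So a derivation kills $\zeta$ if and only if it kills $P(\Sen_\sigma)$ for all $P$ and $\sigma$.

\begin{lem}\label{linear}
If the image of inertia under $\rho$ is finite and $v\in Z^1(\Gamma_F,\ghat\otimes B)$, then the Sen operator of $(1+\eps v)\rho$ is $\eps\, e(v)$.
\end{lem}

\begin{proof}
We compute in a faithful representation. Write $v(g)=e(v)\log\chi_{\cyc}(g)+gu-u$. Take a basis of $C\otimes\rho$ fixed by $\Gamma_F$ and multiply it by $1-\eps u$. In the new basis $g$ acts by $1+\eps\, e(v)\log\chi_{\cyc}(g)$.
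\end{proof}

\section{Toral families}\label{sec_toral}

We call an admissible representation $\rho_0:\Gamma_F\to\LG(\OO)$ \emph{toral} if its image is finite and normalises $\That$. Fix one, with reduction $\rhobar$, and let $R^\square$ be the framed deformation ring of $\rhobar$. By Lemma \ref{onto}, $\rho_0$ is a regular point of $\Spec R^\square[1/p]$. It lies on a unique component $R$, and $\Der(R)$ has rank $(d+1)\dim G$. Let $\Thetabar$ be the pseudocharacter of $\rhobar$ and let $A$ be the image of $R^{\ps}_{\Thetabar}$ in $R$. The infinitesimal characters over $A$ and over $R$ are compatible by \cite[Section 7.2]{PQ}. We define $\Der_\zeta(R)$ and $s(R)$ as for $A$.

\begin{lem}\label{ps}
The ring $A$ is the unique component of $R^{\ps}_{\Thetabar}$ containing the pseudocharacter of $\rho_0$. The restriction map $\Der(R)\to\Der(A,R)$ has torsion cokernel, and $s(A)\ge s(R)$.
\end{lem}

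\begin{proof}
By \cite{defG}, $R^\square$ is a completed local ring of the scheme $X^{\mathrm{gen}}_{\Thetabar}$ of representations with residual pseudocharacter $\Thetabar$. By \cite[Proposition 1.3]{PQ}, a dense open subscheme of $X^{\mathrm{gen}}_{\Thetabar}[1/p]$ is smooth over the regular locus of $R^{\ps}_{\Thetabar}[1/p]$. Its preimage in $\Spec R[1/p]$ is non-empty by flatness, and the tangent map is surjective at a closed point of this preimage. So $A$ is a component and the cokernel is torsion. Uniqueness holds because $R^{\ps}_{\Thetabar}[1/p]$ is normal \cite[Section 4]{PQ}. Finally, a derivation of $R$ kills $\zeta$ if its restriction lies in $R\cdot\Der_\zeta(A)$. This gives the inequality.
\end{proof}

\subsection{Symbols}\label{sec_symbols}
Consider the deformations $g\mapsto t(g)\rho_0(g)$, where $t$ is a cocycle valued in $\ker(\That(B)\to\That(k))$. They form a closed subfunctor, equal to $B\mapsto\Hom(Q,1+\mm_B)$. Here $Q$ is the module of $\Gamma_F$-coinvariants of $I\otimes X^*(\That)$, and $I$ is the augmentation ideal of $\Zp\br{\Gamma_F}$. The $\Zp$-module $Q$ is finitely generated. We obtain a surjection
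$$R\twoheadrightarrow\Lambda:=\OO\br{Q/Q_{\mathrm{tors}}},$$
whose kernel we call $\pp$. If $x$ is a torsion point of $\Lambda$ then $\rho_x$ has finite image. The tangent space of $\Spec R[1/p]$ at $x$ is $Z^1(\Gamma_F,\that)\oplus Z^1(\Gamma_F,\rr)$, for the action through $\rho_x$, and the first summand is the tangent space of $\Spec\Lambda[1/p]$.

Choose lifts $u=(u_i)$ to $R$ of a system of coordinates of $\Lambda$. Since $R[1/p]$ and $\Lambda[1/p]$ are regular at $\rho_0$, there are elements $\xi=(\xi_j)$ of $\pp$ and $f\in pR\setminus\pp$ with the following properties: the $\xi_j$ generate $\pp R_f$, and the $du_i$ and $d\xi_j$ form a basis of the continuous differentials over $R_f$. Then the graded ring of $R_f$ for the $\pp$-adic filtration is $\Lambda_f[\xi]$. At a torsion point $x$ with $f(x)\neq0$ the completed local ring, with scalars extended to $C$, is $C\br{u-u(x),\xi}$. We will replace $f$ by a multiple without comment, and from now on torsion points of $\Lambda$ are assumed to satisfy $f(x)\ne0$.

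Give each coordinate $t\in\{u_i,\xi_j\}$ a \emph{shift} $\delta_t\in\{0,1\}$. The \emph{order} of a non-zero $\partial\in\Der(R)$ is the largest $m$ such that $\partial t\in\pp^{m-\delta_t}R_\pp$ for all $t$, where $\pp^{-1}=R$. Its \emph{symbol} is the vector of the classes of $\partial t$ in degree $m-\delta_t$. Its entries lie in $\Lambda_f[\xi]$.

\begin{lem}\label{symbols}
The symbols of the elements of a submodule $N\subset\Der(R)$ span a vector space of dimension $\rank N$ over $\Frac(\Lambda[\xi])$.
\end{lem}

\begin{proof}
By the Artin--Rees lemma the filtration of $N_\pp$ by order is $\pp$-stable. So $N_\pp$ and its graded module have the same multiplicity. As $R_\pp$ is regular, these multiplicities are the ranks.
\end{proof}

\subsection{The general bound}

\begin{thm}\label{bound}
We have $s(A)\ge s(R)\ge d(\dim G-r)$.
\end{thm}

\begin{proof}
Take all shifts to be zero. Let $\partial\in\Der_\zeta(R)$ have order $m$, and let $x$ be a torsion point. Put $Z=C\otimes Z^1(\Gamma_F,\ghat)=Z_{\that}\oplus Z_\rr$. The value at $x$ of the symbol of $\partial$ is a homogeneous polynomial map $\eta:Z\to Z$ of degree $m$. It is the part of degree $m$ of the Taylor expansion of $\partial$ at $x$, and there is no part of lower degree. It depends only on $\xi$, so it factors through the projection to $Z_\rr$.

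By Lemma \ref{linear} the Taylor expansion of $\Sen_\sigma$ at $x$ starts with the linear map $e_\sigma:Z\to\ghat$. For homogeneous $P$, the lowest term of the equation $\partial P(\Sen_\sigma)=0$ is
$$dP_{e_\sigma(v_0)+e_\sigma(v)}\bigl(e_\sigma(\eta(v))\bigr)=0,\qquad v_0\in Z_{\that},\ v\in Z_\rr .$$
By Lemma \ref{onto}, $e_\sigma$ maps $Z_{\that}$ onto $\that$ and $Z_\rr$ onto $\rr$. So for general $v$ Proposition \ref{minors} gives $e_\sigma(\eta(v))\in[\that,e_\sigma(v)]$ for all $\sigma$. The kernel of $(e_\sigma)_\sigma$ on $Z$ has dimension $\dim G$. Thus $\eta(v)$ lies in a subspace of dimension $\dim G+dr$ which does not depend on $\partial$.

Symbols which are linearly independent remain so at a general pair $(x,v)$, because the torsion points are dense. By Lemma \ref{symbols}, $\Der_\zeta(R)$ has rank at most $\dim G+dr$. We conclude by Lemma \ref{ps}.
\end{proof}

\begin{prop}\label{existence}
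Let $G$ be split. After enlarging $L$, every residual pseudocharacter $\Thetabar$ comes from the reduction of a toral $\rho_0$. If $p\nmid\#\pi_1(\Ghat')$ then every component of $R^\square$ and of $R^{\ps}_{\Thetabar}$ contains a toral point. If $\Thetabar$ comes from a representation valued in $\That$ then all these points can be taken to be valued in $\That$.
\end{prop}

\begin{proof}
Let $\rhobar$ be a $\Ghat$-completely reducible representation with pseudocharacter $\Thetabar$. By Lin \cite[Section 2]{Lin} we may assume that $\rhobar$ maps inertia into $\That(k)$ and $\Gamma_F$ into the normaliser $N(k)$. The Teichm\"uller lifts of $\That(k)$ together with $N(\mathbb Z)$ generate a finite subgroup of $N(\OO)$ which maps onto $N(k)$. Lift inertia by Teichm\"uller and Frobenius to this subgroup, using the Teichm\"uller lift if $\rhobar$ is valued in $\That$. This defines $\rho_0$.

If $p\nmid\#\pi_1(\Ghat')$ then the components of both rings are classified by the restriction of $\Gamma_F^{\mathrm{ab}}\to\Ghat/\Ghat'$ to $\mu_{p^\infty}(F)$, see \cite[Sections 1.1, 1.3]{defG}. Let $\That'=\That\cap\Ghat'$. By local duality $H^2(\Gamma_F,\That'[p^\infty])=0$. So every character of $\Gamma_F$ valued in $(\Ghat/\Ghat')[p^\infty]$ lifts to a cocycle valued in $\That[p^\infty]$. The twists of $\rho_0$ by these cocycles reach every component.
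\end{proof}

\section{Iwasawa cohomology of characters}\label{sec_iw}

Let $\Delta\cong\Zp^{d+1}$ be the largest torsion-free abelian pro-$p$ quotient of $\Gamma_F$ and let $\Lambda_1=\OO\br\Delta$. Fix a character $\omega:\Gamma_F\to\OO^\times$ of finite order and let $\mathbb T$ be its twist by the universal character of $\Delta$. The module $H^1(\Gamma_F,\mathbb T)$ has rank $d$, and it commutes with specialisation outside a proper closed subset of $\Spec\Lambda_1$. Choose linearly independent classes $z_1,\dots,z_d$ in it. We write $z_i(\chi)\in H^1(\Gamma_F,\omega\chi)$ for the specialisation at a character $\chi$.

Let $\nu:\Gamma_{\Qp}\to\Zp$ be the unramified homomorphism sending arithmetic Frobenius to $1$. For a torsion point $\chi$ of $\Lambda_1$ define row vectors $\be(\chi),\be'(\chi)\in C^d$ by
$$\be(\chi)+\eps\,\be'(\chi)=\Bigl(e_{\mathrm{id}}\bigl(z_i(\chi\cdot(1+\eps\nu))\bigr)\Bigr)_{1\le i\le d}.$$
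The map $e_{\mathrm{id}}$ factors through the line $(C\otimes_F\omega\chi)^{\Gamma_F}$ over $L(\chi)$. So, up to a scalar, $\be(\chi)$ is defined over $L(\chi)$, compatibly with conjugation over $L$.

Let $\mathcal I\subset\Lambda_1[X_1,\dots,X_d]$ be the ideal generated by the homogeneous polynomials which vanish at $(\chi,\be(\chi))$ for all torsion points $\chi$.

\subsection{Relations}
The next lemma says that a single Hodge--Tate component of the dual exponential detects Iwasawa cohomology. It is the universal norm argument of \cite{CG} for a Lubin--Tate group.

\begin{lem}\label{CGlem}
The ideal $\mathcal I$ contains no non-zero linear form.
\end{lem}

\begin{proof}
Suppose that $\sum\lambda_iX_i\in\mathcal I$ and put $z=\sum\lambda_iz_i$. Let $\mathcal G$ be a Lubin--Tate group for $F$. Let $K_\infty$ be the abelian extension of $F$ generated by $\mu_{p^\infty}$, the torsion of $\mathcal G$, and the fields cut out by $\Delta$ and $\omega$. Its Galois group is the product of $\Delta$ and a finite group. By Shapiro's lemma a non-zero integer multiple of $z$, extended by zero on the other characters of the finite group, is a system of classes $z_K\in H^1(\Gamma_K,\OO)$. Here $K$ runs over the finite subextensions of $K_\infty/F$, and the classes are compatible with corestriction. By class field theory they define a homomorphism $z:K_\infty^\times\to\OO$, and on principal units of $K$ we have $z(u)=\pm\mathrm{Tr}_{K/\Qp}(e(z_K)\log u)$ by \cite[II.1]{Kato}.

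If $u\equiv1\pmod{p^{N+2}}$ then $z(u)\in p^N\OO$. So $z$ extends by continuity and linearity to
$$\mathcal U:=(1+\mm_{\widehat K_\infty})\otimes_{\Zp}\OO_F .$$
By hypothesis $e(z_K)\in K\otimes_{\Qp}L$ has no component in the factor $K\otimes_FL$. Hence $z$ kills every element of $\mathcal U$ whose logarithm lies in the factor of $\widehat K_\infty\otimes_{\Qp}F$ on which the two actions of $F$ agree.

Tate's pairing \cite[Section 4]{Tate}, see also \cite[Section 3]{ST1}, gives an $\OO_F$-linear and $\Gamma_{K_\infty}$-equivariant map
$$\mathcal G(\mm_C)\to\Hom_{\Zp}(T_p\mathcal G^\vee,1+\mm_C)\cong(1+\mm_C)\otimes_{\Zp}\OO_F .$$
It is an isomorphism on torsion, and the logarithms of its values lie in the factor above. So $z$ kills the image of $\mathcal G(\mm_{K_\infty})$ in $\mathcal U$. As $K_\infty$ is deeply ramified, $H^1(\Gamma_{K_\infty},\mathcal G(\mm_{\overline F}))=0$ by \cite[Section 3]{CG}. Therefore the Kummer class in $H^1(\Gamma_{K_\infty},\mathcal G[p^N])$ of any $u\in(1+\mm_{K_\infty})\otimes\OO_F$ is also the Kummer class of some $v\in\mathcal G(\mm_{K_\infty})$. By the Ax--Sen--Tate theorem $u\equiv v\pmod{p^N\mathcal U}$, so $z(u)\in p^N\OO$. Since $N$ is arbitrary, every $z_K$ is unramified. Thus $z(\chi)=0$ whenever $\omega\chi\ne1$, and all $\lambda_i$ vanish.
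\end{proof}

\begin{lem}\label{pullback}
Let $\Delta\to\Delta'$ be an injection into a free $\Zp$-module of finite rank, let $\OO'$ be the ring of integers of a finite extension of $L$, and put $\Lambda'=\OO'\br{\Delta'}$. Let $\Lambda_1\to\Lambda'$ be the induced map, possibly twisted by a character of $\Delta$ of finite order, and write $x\mapsto\chi_x$ for its effect on points. If a homogeneous $H\in\Lambda'[X]$ vanishes at $(x,\be(\chi_x))$ for all torsion points $x$ of $\Lambda'$, then $H\in\mathcal I\Lambda'[X]$.
\end{lem}

\begin{proof}
The fibre of $\Spec\Lambda'[1/p]$ over a torsion point $\chi$ is reduced, and the torsion points are dense in it. So $H(\cdot,\be(\chi))$ vanishes on this fibre. The ring $\Lambda'$ is a power series ring over a finite free $\Lambda_1$-algebra. Expanding $H$ in a topological basis over $\Lambda_1$, we see that all its coordinates lie in $\mathcal I$. The lemma follows because submodules of finite $\Lambda'$-modules are closed.
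\end{proof}

\subsection{The conductor}
Let $\Gamma_0\cong\Zp$ be the Galois group of the cyclotomic $\Zp$-extension of $\Qp$. For a character $\vartheta$ of $\Gamma_0$ of finite order let $p^{n(\vartheta)}$ be its conductor. We also regard $\vartheta$ as a character of $\Delta$. Let $\Ed$ be the field of bounded analytic functions on some boundary annulus of the disc of characters of $\Gamma_0$, with coefficients in a large finite extension of $L$. An element $g\in\Ed$ can be evaluated at $\vartheta$ for $n(\vartheta)\gg0$, and $|g(\vartheta)|$ tends to the Gauss norm of $g$.

For $F=\Qp$ the next lemma reflects the $\eps$-factor in the formula of Loeffler--Zerbes \cite{LZ} for the two-variable regulator. The passage to $D^{\psi=0}$ in the proof is borrowed from the theory of regulator maps, see \cite{Ber03}, \cite{RJ}.

\begin{lem}\label{conductor}
Let $w$ be an element of the completed maximal unramified extension of $\Zp$ with $\varphi(w)=w+1$. For every torsion point $\chi$, the vector $\be'(\chi)+w\,\be(\chi)$ has entries in $\Qpbar$. If the $z_i(\chi)$ form a basis of $H^1(\Gamma_F,\omega\chi)$, then there is $M\in M_d(\Ed)$ such that
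$$\be'(\chi\vartheta)=\be(\chi\vartheta)\bigl(n(\vartheta)-w+M(\vartheta)\bigr)\quad\text{whenever }n(\vartheta)\gg0 .$$
\end{lem}

\begin{proof}
The element $\Omega=1-\eps w$ is a period of the character $1+\eps\nu$. This gives the first assertion. Let $V=\Ind_{\Gamma_F}^{\Gamma_{\Qp}}\omega\chi$ and let $D$ be its overconvergent $(\varphi,\Gamma)$-module. The module of $V\otimes(1+\eps\nu)$ is $D_\eps=\Omega D[\eps]$. Multiplication by $\Omega$ is an isomorphism $D[\eps]\cong D_\eps$ which commutes with $\Gamma$ and respects the kernels of $\psi$, and $\varphi^{-n}(\Omega)=(1+n\eps)\Omega$.

We use two known results.
\begin{enumerate}
\item The cyclotomic Iwasawa cohomology is $D_\eps^{\psi=1}$, and for $n\gg0$ the dual exponential of the class of $y\in D_\eps^{\psi=1}$ over $\Qp(\mu_{p^n})$ is $p^{-n}\theta(\varphi^{-n}y)$. See \cite{CC} or \cite[Theorem II.6]{Ber03}.
\item The action of $\Gamma$ on $D^{\psi=0}$ extends continuously to the bounded Robba ring of $\Gamma$, and $(1-\varphi)D^{\psi=1}$ generates $D^{\psi=0}$ over this ring. See \cite[Section V.1]{Col}.
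\end{enumerate}
By Shapiro's lemma the $z_i$ give elements $y_i\in D_\eps^{\psi=1}$, fixed by the torsion subgroup of $\Gamma$, whose specialisations are the classes $z_i(\chi\vartheta(1+\eps\nu))$. For $n=n(\vartheta)\gg0$ put
$$\lambda_\vartheta=p^{-n}\sum_{g\in\Gal(\Qp(\mu_{p^n})/\Qp)}\vartheta(g)\,g\circ\theta\circ\varphi^{-n}.$$
By (1) the dual exponentials of these classes are the $\lambda_\vartheta(y_i)$. We have $\lambda_\vartheta(\varphi y_i)=0$, because $\theta(\varphi^{1-n}y_i)$ is defined over $\Qp(\mu_{p^{n-1}})$. Write $(1-\varphi)y_i=\Omega(x_i+\eps x_i')$ with $x_i,x_i'\in D^{\psi=0}$. Then
$$\lambda_\vartheta(y_i)=(1+n\eps)(1-\eps w)\bigl(\lambda_\vartheta(x_i)+\eps\lambda_\vartheta(x_i')\bigr).$$
The reductions of the $y_i$ modulo $\eps$ span their part of $D^{\psi=1}$ up to torsion. So by (2) each $x_i'$ is an $\Ed$-linear combination of the $x_j$. Since $\lambda_\vartheta$ is continuous and transforms under $\Gamma$ by $\vartheta^{-1}$, there are $M_{ji}\in\Ed$ with $\lambda_\vartheta(x_i')=\sum_j\lambda_\vartheta(x_j)M_{ji}(\vartheta)$ for $n\gg0$. The formula follows.
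\end{proof}

\begin{lem}\label{transc}
Let $g_0,\dots,g_m\in\Ed$. If $\sum g_i(\vartheta)n(\vartheta)^i=0$ whenever $n(\vartheta)\gg0$, then all $g_i$ are zero.
\end{lem}

\begin{proof}
Otherwise there is an integer $n_0$ with $g=\sum g_in_0^i\neq0$. Choose $\vartheta_j$ with $n(\vartheta_j)=n_0+p^j$. As the $g_i$ are bounded, $g(\vartheta_j)$ tends to $0$. But $|g(\vartheta_j)|$ tends to the Gauss norm of $g$.
\end{proof}

\section{Proof of the main theorem}\label{sec_main}

In this section $G$ is split and has no factor of type $A_1$, and the toral representation $\rho_0$ is valued in $\That$. Then $\Lambda=\OO\br{X^*(\That)\otimes\Delta}$. For each root $\beta$ there is a root $\alpha\neq-\beta$ making an obtuse angle with $\beta$. So we can choose $\alpha$ and a cocharacter $\mu$ of $\That$ with
\begin{equation}\label{triple}
\gamma:=\alpha+\beta\in\Phi,\qquad\langle\beta,\mu\rangle=0,\qquad N:=\langle\alpha,\mu\rangle=\langle\gamma,\mu\rangle\ne0 .
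\end{equation}
This is the only use of the assumption on the factors of $G$.

\subsection{The equation satisfied by a symbol}
Choose a basis of $X^*(\That)$, and a basis of $\Delta$ consisting of $d$ elements of inertia and a Frobenius. The coordinates $u$ of $\Lambda$ then split into inertial coordinates $c$ and Frobenius coordinates $b$. There are $(d+1)\#\Phi$ normal coordinates $\xi$. We give shift $1$ to the coordinates $b$ and shift $0$ to the others. For $y\in\that$ let $D_y$ be the derivation of $\Lambda[1/p]$ given by twisting with $1+\eps\nu y$. These derivations kill $c$ and span the $b$-directions.

Each root $\alpha$ defines a map $\Lambda_1\to\Lambda$ as in Lemma \ref{pullback}. We apply Section \ref{sec_iw} with $\omega=\alpha\circ\rho_0$. We write $\mathcal I_\alpha$ for the resulting ideal, and $\be_\alpha(x)$, $\be'_\alpha(x)$ for the resulting vectors at the image of a torsion point $x$ of $\Lambda$. We may assume that the classes $z_i$ form a basis of $H^1$ over $\Lambda_f$ and at all its closed points.

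The derivation $\partial/\partial\xi_j$ defines a cocycle $\mathsf v_j$ valued in $\ghat\otimes\Lambda_f$. Let $v_\alpha\in\Lambda_f[\xi]^d$ be the column of coordinates, in the basis $z_i$, of the class of the $\alpha$-component of $\sum_j\xi_j\mathsf v_j$. The cocycles $\mathsf v_j$ span the normal space $Z^1(\Gamma_F,\rr)$ at every torsion point. So we may assume that the $d\,\#\Phi$ entries of all the $v_\alpha$ are linearly independent linear forms at every point of $\Spec\Lambda_f$.

Fix $\partial\in\Der_\zeta(R)$ of order $m$. We write its symbol as $(\dot c,\dot\xi,y)$. Here $\dot c$ and $\dot\xi$ are the classes of $\partial c$ and $\partial\xi$, and $y\in\that\otimes\Lambda_f[\xi]$ is such that $D_yb$ is the class of $\partial b$. Put
$$\bar\partial=\sum_j\dot\xi_j\frac{\partial}{\partial\xi_j}+D_y,\qquad w_\alpha=\bar\partial v_\alpha\in\Lambda_f[\xi]^d .$$

\begin{prop}\label{equation}
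For each torsion point $x$ there are polynomials $a_\alpha(x)\in C[\xi]$, depending linearly on the root $\alpha$, such that at $x$
\begin{equation}\label{key}
\be_\alpha w_\alpha+\alpha(y)\,\be'_\alpha v_\alpha=a_\alpha\cdot\be_\alpha v_\alpha .
\end{equation}
Moreover, $\dot c(x)$ is the image of $(\dot\xi(x),y(x))$ under a $C[\xi]$-linear map which does not depend on $\partial$.
\end{prop}

\begin{proof}
We work in $C\br{c-c(x),b-b(x),\xi}$, with the ideal $J=(c-c(x),\xi)$. Modulo $J$ the image of inertia is finite. By Lemma \ref{linear},
$$\Sen_\sigma\equiv h_\sigma+E_\sigma\pmod{J^2},\qquad E_\sigma=\sum_j\xi_j\,e_\sigma(\mathsf v_j).$$
The coefficients $e_\sigma(\mathsf v_j)$ are power series in $b-b(x)$. The term $h_\sigma\in\that$ is linear in $c-c(x)$, and does not depend on $b$ because the Sen operator depends only on inertia. By Lemma \ref{onto} the map $(h_\sigma)_\sigma$ is an isomorphism onto $\that^d$.

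The derivation $\partial$ maps $J^i$ to $J^{i+m-1}$. So $\partial\Sen_\sigma$ is congruent modulo $J^{m+1}$ to
$$z_\sigma:=h_\sigma(\dot c)+\bar\partial E_\sigma,$$
where the symbol is evaluated at $c=c(x)$. The lowest term of $\partial P(\Sen_\sigma)=0$ for the $J$-adic filtration is $dP_{h_\sigma+E_\sigma}(z_\sigma)=0$. Now set $b=b(x)$. Then $z_\sigma$ and $E_\sigma$ depend only on $\xi$, while $h_\sigma$ ranges over $\that$. The component of $E_\sigma$ in $\rr$ is a surjective linear function of $\xi$. By Proposition \ref{minors}, the $\that$-component of $z_\sigma$ vanishes, and the ratios $z_{\sigma,\alpha}/E_{\sigma,\alpha}$ of the root components depend linearly on $\alpha$.

The first statement, for all $\sigma$, determines $\dot c(x)$. For the second take $\sigma=\mathrm{id}$ and call the ratios $a_\alpha(x)$. The denominator is $\be_\alpha v_\alpha$ and the numerator is the left side of \eqref{key}. Finally, $a_\alpha=-a_{-\alpha}$, and the two denominators are non-proportional linear forms. So $a_\alpha(x)$ is a polynomial.
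\end{proof}

\begin{lem}\label{cofactor}
Let $B$ be a noetherian ring. Let $v\in B[\xi]^d$ consist of linear forms which are independent at every point, and let $v'\in B[\xi]^d$ be homogeneous. The points $[X]$ at which $Xv$ divides $Xv'$ form a closed subscheme $Z\subset\mathbb P^{d-1}_B$. The coefficients of $Xv'/Xv$ are regular functions on $Z$, and hence are integral over $B$.
\end{lem}

\begin{proof}
Multiplication by $Xv$, on polynomials of a given degree, is the inclusion of a subbundle over $\mathbb P^{d-1}_B$. The scheme $Z$ is the zero locus of $Xv'$ in the quotient bundle. It is proper over $B$.
\end{proof}

\subsection{The unramified directions}

\begin{prop}\label{central}
We have $\beta(y)=0$ for every root $\beta$.
\end{prop}

\begin{proof}
Choose $\alpha,\gamma,\mu$ as in \eqref{triple} and fix a torsion point $x_0$. Consider the points $x_\vartheta=x_0\cdot\mu(\vartheta)$, where $\vartheta$ is a character of $\Gamma_0$ of finite order. Restriction to these points defines a map $\Lambda_f\to\Ed$, since $f(x_0)\neq0$. The $\beta$-component of $x_\vartheta$ is constant, and its $\alpha$- and $\gamma$-components are fixed twists of $\vartheta^N$. Put $n=n(\vartheta^N)$, which differs from $n(\vartheta)$ by a constant when it is large.

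Call a function of $\vartheta$ with values in $C[\xi]$ \emph{algebraic} if each of its coefficients satisfies a fixed monic polynomial over $\Ed$ for $n\gg0$. Sums of algebraic functions are algebraic. By Lemma \ref{conductor}, equation \eqref{key} at $x_\vartheta$ reads
$$\be_\alpha\bigl(w_\alpha+\alpha(y)M(\vartheta^N)v_\alpha\bigr)=\bigl(a_\alpha-(n-w)\alpha(y)\bigr)\,\be_\alpha v_\alpha .$$
Apply Lemma \ref{cofactor} over the ring of bounded functions on a thin boundary annulus. It shows that $a_\alpha-(n-w)\alpha(y)$ is algebraic. The same holds for $\gamma$. The vectors $\be_\beta$ and $\be'_\beta+w\,\be_\beta$ are constant with entries in $\Qpbar$, so $a_\beta+w\beta(y)$ is algebraic by \eqref{key}.

From $a_\gamma=a_\alpha+a_\beta$ we deduce that $n\,\beta(y)$ is algebraic. By Lemma \ref{transc} the image of $\beta(y)$ in $\Ed[\xi]$ is zero. So $\beta(y)$ vanishes on the whole cyclotomic slice, and in particular at $x_0$. As the points $x_0$ are dense, $\beta(y)=0$.
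\end{proof}

\subsection{The Hodge--Tate components}

\begin{prop}\label{scalar}
For every root $\beta$ there is $\tilde a_\beta\in\Lambda_f[\xi]$ with $w_\beta=\tilde a_\beta v_\beta$. It depends linearly on $\beta$.
\end{prop}

\begin{proof}
By Proposition \ref{central}, equation \eqref{key} now reads $\be_\alpha w_\alpha=a_\alpha\cdot\be_\alpha v_\alpha$. Let $\mathcal B_\alpha\subset\mathbb P^{d-1}_{\Lambda_f}$ be the reduced subscheme defined by $\mathcal I_\alpha$. By Lemma \ref{pullback} the points $(x,[\be_\alpha(x)])$ are dense in it. So $\mathcal B_\alpha$ is contained in the scheme $Z$ of Lemma \ref{cofactor}, and $a_\alpha$ extends to a polynomial whose coefficients are regular functions on $\mathcal B_\alpha$.

Fix a monomial in $\xi$ and, for the moment, let $a_\alpha$ denote its coefficient. The image of $a_\alpha:\mathcal B_\alpha\to\mathbb A^1_{\Lambda_f}$ is finite and dominant over $\Lambda_f$. After enlarging $f$ it is the zero set of a monic polynomial $H_\alpha\in\Lambda_f[T]$ of positive degree with invertible discriminant. Let $m_\alpha\in\Lambda_f$ be the mean of its roots.

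Choose $\alpha,\gamma,\mu$ as in \eqref{triple} and fix a torsion point $x_0$. Consider the slice $\chi\mapsto x_\chi=x_0\cdot\mu(\chi)$, where $\chi$ now runs over all characters of $\Delta$. It is a map $Y\to\Spec\Lambda_f$, where $Y$ is an open subscheme of $\Spec(\Lambda_1\otimes\OO')$ containing the trivial character. The maps $\Lambda_1\to\Lambda_1\otimes\OO'$ given by $\alpha$ and by $\gamma$ on this slice are twists of the map induced by multiplication by $N$. By Lemma \ref{pullback} the points $(\chi,[\be_\alpha(x_\chi)])$, for $\chi$ torsion, are dense in the pullback of $\mathcal B_\alpha$ to $Y$. Hence the points $(\chi,a_\alpha(x_\chi))$ are dense in the zero set of $H_\alpha$ in $\mathbb A^1_Y$. The same holds for $\gamma$.

On the other hand $\be_\beta$ is constant on the slice. So $a_\beta(x_\chi)=g(\chi)$ for a regular function $g$ on $Y$. Since $a_\gamma=a_\alpha+a_\beta$, translation by $g$ carries the zero set of $H_\alpha$ in $\mathbb A^1_Y$ onto that of $H_\gamma$. Comparing means gives $g=m_\gamma-m_\alpha$ on $Y$. At the trivial character this says
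$$a_\beta(x_0)=(m_\gamma-m_\alpha)(x_0).$$
This holds for all $x_0$. Doing it for every monomial, we obtain $\tilde a_\beta\in\Lambda_f[\xi]$ which specialises to $a_\beta(x)$ at all torsion points. In particular it is linear in $\beta$.

It follows that $\be_\beta(w_\beta-\tilde a_\beta v_\beta)=0$ at all torsion points. By Lemma \ref{pullback}, the coefficient of each monomial in $X(w_\beta-\tilde a_\beta v_\beta)$ is a linear form in $\mathcal I_\beta\Lambda_f[X]$. By Lemma \ref{CGlem} it is zero.
\end{proof}

\begin{thm}\label{main}
We have $s(R)=s(A)=d\dim G$. Up to torsion, $\Der_\zeta(A)$ is spanned by the unramified twists, and $\Der_\zeta(R)$ is spanned by the unramified twists and the derivations which kill $A$.
\end{thm}

\begin{proof}
We bound the span of the symbols of $\Der_\zeta(R)$ over $\Frac(\Lambda[\xi])$. By the last part of Proposition \ref{equation}, any linear relation among the parts $(\dot\xi,y)$ of some symbols also holds among their parts $\dot c$. So we may forget $\dot c$. By Proposition \ref{central}, $y$ is central. By Proposition \ref{scalar} there is an element $a$ of $\that/\zz$, with coefficients in $\Lambda_f[\xi]$, such that
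$$v_\alpha(\dot\xi)=\alpha(a)v_\alpha-D_yv_\alpha\qquad\text{for all }\alpha\in\Phi.$$
The kernel of $\dot\xi\mapsto(v_\alpha(\dot\xi))_\alpha$ has dimension $\#\Phi$. So the span has dimension at most $\dim\zz+r+\#\Phi=\dim G$. Lemmas \ref{symbols} and \ref{ps} give $s(A)\ge s(R)\ge d\dim G$.

By \cite[Section 1.3]{defG} the module $\Der(A)$ has rank $d\dim G+\dim\zz$. The unramified twists span a submodule of rank $\dim\zz$, as one sees after projecting to $\Ghat/\Ghat'$. By Lemma \ref{ps} the derivations of $R$ which kill $A$ have rank $\dim G-\dim\zz$. All of these kill $\zeta$, and the theorem follows by comparing ranks.
\end{proof}

\section{Applications}\label{sec_appl}

Let $R$ be the component of $R^\square$ through a toral point, and let $B=R\br{t_1,\dots,t_m}$. We let $\rho$ be the universal representation over $B$. The restriction to $R$ of $\partial\in\Der(B)$ can be written as $\sum_It^I\partial_I$ with $\partial_I\in\Der(R)$, and $\partial$ kills $\zeta$ if and only if every $\partial_I$ does. In particular $s(B)=s(R)$.

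\subsection{Rigidity of versal families}

\begin{cor}\label{rigidity}
In the setting of Section \ref{sec_main} assume that $p\nmid\#\pi_1(\Ghat')$. Let $\rho':\Gamma_F\to\Ghat(B)$ be congruent to $\rho$ modulo $2p$, and assume that $\zeta_{\rho'}=\zeta_\rho$. Then the projections of $\rho$ and $\rho'$ to the adjoint group of $\Ghat$ have the same pseudocharacter, and their projections to $\Ghat/\Ghat'$ differ by an unramified character.
\end{cor}

\begin{proof}
The ratio of the projections to $\Ghat/\Ghat'$ is congruent to $1$ modulo $2p$ and has Sen operator zero. So it is trivial on inertia. In particular $\rho'$ lies on the component $R$, by the classification recalled in the proof of Proposition \ref{existence}. Let $\phi$ be the endomorphism of $B$ which classifies $\rho'$ and fixes the $t_i$. It is congruent to the identity modulo $2p$. Hence $\partial=\log\phi$ converges and is a derivation of $B$, and $\phi^j=\exp(j\partial)$ for all integers $j$.

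For a point $x$ of $(\Spf B)^{\rig}$, the formula $j\mapsto x\circ\exp(j\partial)$ defines a map from the closed unit disc to $(\Spf B)^{\rig}$. Since $\phi$ fixes $\zeta$, the pullback of $\zeta$ is constant on the integers, hence constant. Its derivative at $j=0$ is $(\partial\zeta)(x)$. So $\partial$ kills $\zeta$. By Theorem \ref{main} each $\partial_I$ kills the values of the pseudocharacter of the adjoint projection of $\rho$. These values are therefore fixed by $\phi$.
\end{proof}

Together with Proposition \ref{existence} this proves Corollary \ref{intro_rigidity}.

\subsection{Families of Banach space representations}
Now let $G$ be arbitrary. Let $K\subset G(F)$ be a compact open subgroup and let $M$ be a finitely generated $B\br K$-module. For an $\OO$-algebra map $x$ from $B$ to a finite local $L$-algebra $B_x$, the dual $\Pi_x$ of $M\otimes_BB_x$ is an admissible Banach space representation of $K$. We say that $M$ \emph{has infinitesimal character $\zeta$} if $Z(\Res_{F/\Qp}\mathfrak g)$ acts on $\Pi_x^{\la}$ through $\zeta_x$ for all such $x$. It is proved in \cite{DPS} that the patched modules of \cite{six} for $\GL_n$ have this property, up to a constant shift of the weights which does not affect $\Der_\zeta$.

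A derivation $\partial\in\Der(B)$ gives a self-extension of $M$, namely $M[\eps]$ with $a\in B$ acting as $a+\eps\partial a$. This defines the Kodaira--Spencer map
$$\mathrm{KS}:\Der(B)\to\Ext^1_{B\br K}(M,M).$$

\begin{cor}\label{banach}
Assume that $M$ has infinitesimal character $\zeta$, and that $\Pi_x\ne0$ for $x$ in a Zariski dense subset of the rigid space $(\Spf B)^{\rig}$. Then the image of $\mathrm{KS}$ has rank at least $d(\dim G-r)$. In the setting of Section \ref{sec_main} it has rank at least $d\dim G$, and every element of its kernel kills the pseudocharacter of the adjoint projection of $\rho$.
\end{cor}

\begin{proof}
Let $\mathrm{KS}(\partial)=0$. A splitting gives a continuous $K$-equivariant map $\nabla:M\to M$ with $\nabla(am)=(\partial a)m+a\nabla m$. Then $1+\eps\nabla$ is an automorphism of $M[\eps]$, semilinear for $1+\eps\partial$. So for each point $x$ the representation attached to the tangent vector $x+\eps\,x\circ\partial$ is isomorphic to $\Pi_x[\eps]$, compatibly with $\eps$. Comparing infinitesimal characters, we see that $(\partial\zeta)(x)$ kills $\Pi_x^{\la}$. If $\Pi_x\neq0$ then $\Pi_x^{\la}\ne0$ by \cite[Theorem 7.1]{ST2}. Hence $\partial\zeta$ vanishes on a Zariski dense subset of a reduced space, and $\partial\in\Der_\zeta(B)$. Now apply Theorems \ref{bound} and \ref{main}.
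\end{proof}

\end{document}
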